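\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[On the $H^1(ds)$ curve shortening flow]{A short proof of existence and convergence for the $H^1(ds)$ curve shortening flow}
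\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of the theorems of Schrader, Wheeler and Wheeler on the $H^1(ds)$-gradient flow for the length of closed planar curves. Along the flow, the rescaled tangent vector $W=e^tX_u$ satisfies $|W_t|\le\rho|W|$, where $\rho<1$ is an explicit function of the length and $\int_0^\infty\rho\,dt<\infty$. From this we read off eternal existence, convergence to a point, convergence of the asymptotic profile in $H^1$, and the bounds on its curvature and chord-arc ratio. A Fourier series and a monotone weighted length show that the isoperimetric deficit of the limiting profile is at most $e^{8\norm{X_0}_\infty^2}$ times that of the initial curve $X_0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sone=\R/\Z$, and for a closed curve $x\in H^1:=H^1(\Sone,\R^2)$ consider the arc length function and the length
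\[
s_x(u):=\int_0^u|x'(v)|\,dv\,,\qquad \cL(x):=s_x(1)\,.
\]
Write $\cC$ for the constant maps and $\Imm^k$, $k\ge1$, for the $C^k$ immersions. In the $L^2(ds)$ metric, steepest descent for $\cL$ is the classical curve shortening flow \cite{GH}. Michor and Mumford \cite{MM} found that this metric induces zero distance between shapes, and this led Schrader, Wheeler and Wheeler \cite{SWW} to replace it by the $H^1(ds)$ metric $\int\ip{v,w}+\ip{v_s,w_s}\,ds$.

\subsection{The flow in $(\Imm^1,H^1(ds))$ and its extension to $H^1$}

For $L>0$ let $K=K_L$ be the $L$-periodic function with
\begin{equation}\label{eq:K}
K_L(\sigma)=\frac{\cosh(\sigma-L/2)}{2\sinh(L/2)}\qquad\text{for }0\le\sigma\le L\,.
\end{equation}
For $x\in H^1\setminus\cC$ put
\begin{equation}\label{eq:Z}
k_x(u,v):=K_{\cL(x)}\big(|s_x(u)-s_x(v)|\big)\,,\qquad
Z[x](u):=\int_0^1k_x(u,v)\,x(v)\,|x'(v)|\,dv\,.
\end{equation}
An \emph{$H^1(ds)$ curve shortening flow} is a $C^1$ path $t\mapsto X(t)=X(t,\cdot)\in H^1\setminus\cC$ with
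\begin{equation}\label{eq:flow}
X_t=Z[X]-X\,.
\end{equation}
This is the equation of \cite{SWW}, whose Green's function is $G=-K$. On immersions it is the gradient flow for length, although we never use this fact.

The first result of \cite{SWW} concerns the flow itself.

\begin{theorem}\label{thm:flow}
Every $X_0\in H^1\setminus\cC$ is the initial value of exactly one solution $X\in C^1(\R;H^1\setminus\cC)$ of \eqref{eq:flow}. As $t\to\infty$, $X(t)$ tends in $H^1$ to a constant map. If $X_0\in\Imm^k$, then $X\in C^1(\R;\Imm^k)$.
\end{theorem}

\subsection{The asymptotic profile}

The shape of the vanishing curve is recorded by the \emph{asymptotic profile}
\[
Y(t,u):=e^t\big(X(t,u)-X(t,0)\big)\,.
\]
We measure shape in two ways. The \emph{isoperimetric deficit} of $x$ is
\[
\cD_x:=\cL(x)^2-4\pi A(x)\,,\qquad A(x):=\frac12\int_0^1\det(x,x')\,du\,.
\]
Next, let $\cS_x(u_1,u_2)$ be the length under $x$ of the shorter of the two arcs joining $u_1$ to $u_2$. The \emph{chord-arc ratio} of $x$ is
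\[
\theta(x):=\inf_{\cS_x(u_1,u_2)>0}\frac{|x(u_1)-x(u_2)|}{\cS_x(u_1,u_2)}\in[0,1]\,.
\]
If $\theta(x)>0$ then $x$ is embedded: its arc length parametrisation is bi-Lipschitz, and $x$ itself is injective unless it is constant on an interval. The embeddedness condition of \cite{SWW} is
\begin{equation}\label{eq:emb}
\theta(x)>ae^a\,,\qquad\text{where }a:=\tfrac14\cL(x)^2\sqrt{2+\norm{x}_\infty^2}\,.
\end{equation}

The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $X$ be the flow with initial data $X_0\in H^1\setminus\cC$. Then $Y(t)$ converges in $H^1$, and so in $C^0$, to some $Y_\infty\in H^1\setminus\cC$ as $t\to\infty$. Moreover:
\begin{itemize}
\item If $X(t_0)$ satisfies \eqref{eq:emb} for some $t_0$, then $Y_\infty$ and all $X(t)$ with $t\ge t_0$ are embedded.
\item If $X_0\in\Imm^2$, then $Y(t)\to Y_\infty$ in $C^2$ and $Y_\infty\in\Imm^2$. In particular $Y_\infty$ has bounded curvature.
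\item The isoperimetric deficit satisfies $\cD_{Y_\infty}\le e^{8\norm{X_0}_\infty^2}\,\cD_{X_0}$.
\end{itemize}
\end{theorem}

Together these contain Theorems 1.4, 1.5, 4.12 and 4.18 of \cite{SWW}, in the numbering of the arXiv version. (We read the case $k=0$ of Theorem 1.4 there as $H^1\setminus\cC$, and its embeddedness statement forward in time, as in \cite[Section 5.7]{SWW}.) In \cite{SWW} the profile is shown to converge in $C^0$, and the deficit bound is stated with an unspecified constant $c(\norm{X_0}_\infty)$.

\subsection{The method and earlier work}

The argument in \cite{SWW} starts from maximum principles and a gradient inequality, and refines the latter to obtain the sharp decay of length. It then extracts a convergent subsequence of profiles and upgrades to full convergence. Curvature and the chord-arc ratio each need their own evolution equation, and non-immersed curves are reached by approximation.

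All of these steps can be dropped. The vector $W=Y_u$ solves $W_t=|W|V$, where $V$ is the convolution of $K$ with the unit tangent. Subtracting from $K$ its minimum gives $|V|\le\rho<1$ for an explicit function $\rho$ of the length, and this bound forces its own integrability in time (Proposition \ref{prop:key}). Thus each $W(\cdot,u)$ traces a path of finite length in the plane. Only the deficit needs a further idea.

\begin{remark}
The treatment of \eqref{eq:flow} as an ODE in a Banach space, the formula for $X_{tu}$, and two-sided bounds on $|Y_u|$ all come from \cite{SWW}. So does the idea of subtracting a constant from the kernel. There the constant is the value on the diagonal, which gives $|V|\le\cL^2/2$, a bound that implies decay only for short curves. Subtracting the minimum is Doeblin's device from the theory of Markov chains (see \cite[Chapter 16]{MT}). Our Lipschitz estimate, and our use of arc length on non-immersed curves, follow the later paper \cite{SWW2} on a scale-homogeneous variant of the flow. Kernels like \eqref{eq:K} and their Fourier multipliers were used for active contours by Sundaramoorthi, Yezzi and Mennucci \cite{SYM1,SYM2}. The Fourier series for the deficit is due to Hurwitz \cite{Hur}. Lemma \ref{lem:weight} is in the spirit of Huisken's monotonicity formula \cite{Hui}. We have not found it or Lemma \ref{lem:deficit} in the literature.
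\end{remark}

\begin{remark}
The differential inequality for the deficit in \cite[Section 5.6]{SWW} contains an additive Taylor remainder that is not estimated by the deficit. We do not see how to obtain from it a multiplicative bound with a constant depending on $\norm{X_0}_\infty$ alone. Lemmata \ref{lem:deficit} and \ref{lem:weight} supply these two points.
\end{remark}

No result of \cite{SWW} or \cite{SWW2} is assumed below.

\section{The $H^1(ds)$ curve shortening flow}

\subsection{The kernel}

From \eqref{eq:K}, the function $K$ is even and positive, and
\begin{equation}\label{eq:Kfacts}
\int_0^LK\,d\sigma=1\,,\qquad K''=K\ \text{ and }\ |K'|\le K\ \text{ on }(0,L)\,.
\end{equation}
Since $K'$ jumps by $-1$ at $0$, we have $K-K''=\delta$ on $\R/L\Z$.

Let $x\in H^1\setminus\cC$ have length $L$. Like any absolutely continuous curve, it factors as $x=\gamma\circ s_x$, where $\gamma:\R/L\Z\to\R^2$ is Lipschitz and $T:=\gamma'$ has unit length a.e.\ (see \cite[Lemma 1.1.4]{AGS}). The substitution $ds=|x'|\,du$ is valid because $s_x$ is monotone and absolutely continuous, and it gives $x'=|x'|\,T\circ s_x$ a.e. With $*$ denoting convolution on $\R/L\Z$, we therefore have $Z=Z[x]=(K*\gamma)\circ s_x$. Define
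\begin{equation}\label{eq:V}
V=V[x]:=(K*T)\circ s_x=\int_0^1k_x(\cdot,v)\,x'(v)\,dv\,.
\end{equation}
The function $K*\gamma$ is $C^2$, with derivatives $K*T$ and $K*\gamma-\gamma$. Hence
\begin{equation}\label{eq:ZV}
Z'=|x'|\,V\,,\qquad V'=|x'|\,(Z-x)\,,\qquad |Z-x|\le L\,,
\end{equation}
the last because $Z(u)$ is an average of points of the curve.

Now set
\[
\eta(L):=\frac{\sinh(L/2)}{L/2}-1=\sum_{j\ge1}\frac{(L/2)^{2j}}{(2j+1)!}\,,\qquad
\rho(L):=\frac{\eta(L)}{1+\eta(L)}<1\,.
\]
The series shows that $\eta(L)/L^2$ is increasing, so $L\eta'(L)\ge2\eta(L)$.

\begin{lemma}\label{lem:rho}
For every $x\in H^1\setminus\cC$ we have $|V[x]|\le\rho(\cL(x))$.
\end{lemma}

\begin{proof}
The curve is closed, so $\int T\,ds=0$ and $K*T=(K-\min K)*T$. Thus
\[
|K*T|\le\int_0^L(K-\min K)\,d\sigma=1-\frac{L}{2\sinh(L/2)}=\rho(L)\,.\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:lip}
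The maps $V:H^1\setminus\cC\to C^0$ and $Z:H^1\setminus\cC\to H^1$ are locally Lipschitz.
\end{lemma}

\begin{proof}
We have $\norm{s_x-s_y}_\infty\le\norm{x-y}_{H^1}$, and the expression in \eqref{eq:K} is smooth in $(L,\sigma)$ for $L>0$. So $x\mapsto k_x\in C^0([0,1]^2)$ is locally Lipschitz. The maps sending $x$ to $x\in C^0$, to $x'\in L^2$ and to $|x'|\in L^2$ are Lipschitz. By \eqref{eq:Z}, \eqref{eq:V} and \eqref{eq:ZV}, each of $Z\in C^0$, $V\in C^0$ and $Z'\in L^2$ is a bounded multilinear expression in these four maps.
\end{proof}

The Picard--Lindel\"of theorem \cite[Theorem 3.A]{Zei} says that a locally Lipschitz vector field on an open subset of a Banach space has a unique maximal integral curve through each point. Let $X$ be the maximal solution of \eqref{eq:flow} with $X(0)=X_0$. From now on $L$, $\rho$, $Z$, $V$, $\gamma$ and $T$ refer to the curve $X(t)$, and $L_0:=\cL(X_0)$. By \eqref{eq:flow} and \eqref{eq:ZV}, the vector $W:=e^tX_u=Y_u$ satisfies
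\begin{equation}\label{eq:W}
W_t=|W|\,V\,,\qquad W(0)=X_0'\,,
\end{equation}
where $V$ is continuous in $(t,u)$ and $|V|\le\rho<1$.

Regard $V$ as given. Then \eqref{eq:W} is a globally Lipschitz ODE in $L^2$, and also in $\R^2$ for each fixed $u$, with the same Picard iterates. So we may choose the representative of $W$ that solves \eqref{eq:W} at every $u$. Each $W(\cdot,u)$ vanishes either identically or nowhere, and in both cases
\begin{equation}\label{eq:absW}
\partial_t|W|=\ip{W,V}\,,\qquad e^{-|t|}|X_0'|\le|W|\le e^{|t|}|X_0'|\,.
\end{equation}
The upper bound justifies differentiation under the integral sign below.

\begin{proposition}\label{prop:eternal}
The solution $X$ is defined for all $t\in\R$.
\end{proposition}

\begin{proof}
On bounded time intervals, \eqref{eq:absW} bounds $\norm{X_u}_{L^2}$ from above and keeps $L$ away from zero. Also $|X_t|\le L$ and $|X_{tu}|\le2|X_u|$, so $X_t$ is bounded in $H^1$. At a finite endpoint of the maximal interval, $X$ would therefore have a limit in $H^1\setminus\cC$ and could be continued.
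\end{proof}

\subsection{Convergence}

Integrating the identity in \eqref{eq:absW} over $u$ shows that $\cL(Y)=e^tL$ evolves by
\begin{equation}\label{eq:beta}
\frac{d}{dt}\cL(Y)=\beta\,\cL(Y)\,,\qquad\beta:=\frac1L\int_0^L\ip{T,K*T}\,ds\le\rho\,.
\end{equation}
This leads to the estimate on which the rest of the paper depends.

\begin{proposition}\label{prop:key}
Let $\Lambda:=\eta(L_0)/2$. Then $\int_0^\infty\rho\,dt\le\Lambda$. As $t\to\infty$, $W(t)$ converges pointwise and in $L^2$ to a limit $W(\infty)$, and for all $t\in[0,\infty]$
\begin{equation}\label{eq:key}
e^{-\Lambda}|X_0'|\le|W(t)|\le e^{\Lambda}|X_0'|\,,\qquad|W(t)-X_0'|\le(e^\Lambda-1)\,|X_0'|\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:beta} we have $\dot L\le-(1-\rho)L$, and so
\[
\frac{d}{dt}\eta(L)\le-(1-\rho)L\eta'(L)\le-2(1-\rho)\eta(L)=-2\rho\,.
\]
As $\eta\ge0$, the function $P(t):=\int_0^t\rho$ is at most $\Lambda$. Now $|W_t|\le\rho|W|$ gives $e^{-P}|X_0'|\le|W|\le e^P|X_0'|$ for $t\ge0$. In turn $|W_t|\le\rho e^P|X_0'|$, so that
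\[
|W(t_2)-W(t_1)|\le\big(e^{P(t_2)}-e^{P(t_1)}\big)|X_0'|\qquad\text{for }0\le t_1\le t_2\,.
\]
Since $P$ increases to a limit not exceeding $\Lambda$, all the claims follow.
\end{proof}

\begin{theorem}\label{thm:conv}
As $t\to\infty$, the flow $X(t)$ tends in $H^1$ to a constant map, and the profile $Y(t)$ tends in $H^1$ to a non-constant map $Y_\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:key} we have $|X_t|\le L\le e^{\Lambda-t}L_0$, so $X(t)$ converges uniformly. Also $X_u=e^{-t}W\to0$ in $L^2$, which gives the first claim. Since $Y(t,0)=0$ and $Y_u=W$ converges in $L^2$, the profile converges in $H^1$. Its limit has $Y_\infty'=W(\infty)$, and so has length at least $e^{-\Lambda}L_0>0$.
\end{proof}

\section{Regularity and shape of the asymptotic profile}

\subsection{The flow in $\Imm^k$}

Call a function of $(t,u)$ \emph{of class $C^j_u$} if its $u$-derivatives of orders $0,\dots,j$ exist and are jointly continuous. We use the standard theorem on parameters \cite[Chapter V]{Har} in the following form. Suppose that the right-hand side of an ODE with unique solutions is continuous, together with its derivatives up to order $j$ in the unknown and in a parameter $u$. If the initial value is $C^j$ in $u$, then the solution is of class $C^j_u$.

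\begin{proposition}\label{prop:Ck}
If $X_0\in\Imm^k$, then $X\in C^1(\R;\Imm^k)$.
\end{proposition}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:absW}, $W$ is of class $C^0_u$ and never vanishes. Suppose $W$ is of class $C^{j-1}_u$, where $1\le j\le k$. Then so is $|W|$. By \eqref{eq:ZV}, the continuous functions $X$, $Z$, $V$ satisfy
\[
X_u=e^{-t}W\,,\qquad Z_u=e^{-t}|W|V\,,\qquad V_u=e^{-t}|W|(Z-X)\,,
\]
and repeated differentiation shows that all three are of class $C^j_u$. If $j<k$, the theorem on parameters, applied to \eqref{eq:W} in $\R^2\setminus\{0\}$, shows that $W$ is of class $C^j_u$. By induction $X$ and $X_t=Z-X$ are of class $C^k_u$, as required.
\end{proof}

\subsection{Curvature of the limit}

\begin{proposition}\label{prop:curv}
If $X_0\in\Imm^2$, then $Y(t)\to Y_\infty$ in $C^2$ and $Y_\infty\in\Imm^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Ck} we may differentiate \eqref{eq:W} in $u$. For $t\ge0$, \eqref{eq:ZV} and \eqref{eq:key} give
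\[
|W_{ut}|\le\rho|W_u|+e^{-t}|W|^2L\le\rho|W_u|+Ce^{-2t}\,,
\]
with $C$ independent of $t$ and $u$. Since $\rho$ is integrable, Gr\"onwall's inequality bounds $W_u$ uniformly. The same display then shows that $\norm{W_{ut}}_\infty$ is integrable on $[0,\infty)$. Hence $Y_{uu}=W_u$ converges uniformly, and $Y(t)\to Y_\infty$ in $C^2$. Finally, $|Y_\infty'|\ge e^{-\Lambda}|X_0'|>0$.
\end{proof}

\subsection{The isoperimetric deficit}

We first control the growth of $\cD_Y=e^{2t}\cD_X$ by that of $\cL(Y)$, and then bound the latter.

\begin{lemma}\label{lem:deficit}
The quantity $\cD_Y/\cL(Y)^8$ is non-negative and non-increasing.
\end{lemma}

\begin{proof}
The area is a bounded quadratic form on $H^1$, and integration by parts gives
\[
\dot A=\int_0^1\det(X_t,X_u)\,du=-2A+\int_0^L\det(K*\gamma,T)\,ds\,.
\]
Fix $t$, identify $\R^2$ with $\mathbb C$, and write $T=\sum_{n\ne0}a_ne^{2\pi ins/L}$ and $p_n:=|a_n|^2$, so that $\sum p_n=1$. All sums omit $n=0$. The $n$th coefficient of $\gamma$ is $La_n/(2\pi in)$, and convolution with $K$ multiplies the $n$th coefficient by $\kappa_n:=(1+4\pi^2n^2/L^2)^{-1}$. Parseval's identity gives
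\[
4\pi A=L^2\sum\frac{p_n}{n}\,,\qquad
\int_0^L\det(K*\gamma,T)\,ds=\frac{L^2}{2\pi}\sum\frac{\kappa_np_n}{n}\,,\qquad
\beta=\sum\kappa_np_n\,.
\]
Using $\dot L=(\beta-1)L$, we find
\[
\cD_X=L^2\sum\Big(1-\frac1n\Big)p_n\,,\qquad
\dot\cD_X+2\cD_X=2L^2\sum\Big(1-\frac1n\Big)\kappa_np_n\,.
\]
The factor $1-\frac1n$ vanishes for $n=1$ and lies in $[\frac12,2]$ otherwise. In particular $\cD_X\ge0$. Since $\kappa_1$ is the largest multiplier, we have $\beta\le\kappa_1$, and so $\sum_{n\ne1}(\kappa_n-\beta)p_n=(\beta-\kappa_1)p_1\le0$. Therefore
\[
\dot\cD_X+2\cD_X\le4L^2\sum_{n\ne1}\kappa_np_n\le4\beta L^2\sum_{n\ne1}p_n\le8\beta\,\cD_X\,.
\]
That is, $\dot\cD_Y\le8\beta\,\cD_Y$, and comparison with \eqref{eq:beta} finishes the proof.
\end{proof}

Together with \eqref{eq:key}, this already gives $\cD_{Y_\infty}\le e^{8\Lambda}\cD_{X_0}$. The next lemma provides a constant that does not depend on the initial length.

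\begin{lemma}\label{lem:weight}
The weighted length $M(t):=\int_0^1e^{|X|^2}|W|\,du$ is non-increasing.
\end{lemma}

\begin{proof}
Fix $t$, and put $h:=|\gamma|^2$ and $f:=e^h$. By \eqref{eq:flow} and \eqref{eq:absW},
\[
e^{-t}\dot M=2\int_0^Lf\ip{\gamma,K*\gamma-\gamma}\,ds+\int_0^Lf\ip{T,K*T}\,ds=:I_1+I_2\,.
\]
We write both terms as integrals over $(s,\tilde s)\in(\R/L\Z)^2$. A tilde denotes evaluation at $\tilde s$, and $K$, $K'$ are evaluated at $s-\tilde s$. Introduce the symmetric functions
\[
\chi:=|\gamma-\tilde\gamma|\,,\qquad m:=\frac{f+\tilde f}{2}\,,\qquad
\tau:=\frac{|f-\tilde f|}{2m}=\tanh\frac{|h-\tilde h|}{2}\le\frac{|h-\tilde h|}{2}\,.
\]
Since $2\ip{\gamma,\tilde\gamma-\gamma}=\tilde h-h-\chi^2$, symmetrising in $s$ and $\tilde s$ gives
\[
I_1=-\iint K\Big(m\chi^2+\frac12(f-\tilde f)(h-\tilde h)\Big)\le-\iint Km\,(\chi^2+2\tau^2)\,.
\]
Next, $K'$ has mean zero, so $K*T=K'*\gamma=\int K'\,(\tilde\gamma-\gamma)\,d\tilde s$. As $\partial_s(\chi^2)=2\ip{T,\gamma-\tilde\gamma}$, it follows that
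\[
I_2=-\frac12\iint K'\tilde f\,\partial_s(\chi^2)-\frac12\iint K'(f-\tilde f)\,\partial_s(\chi^2)\,.
\]
In the first term, integrate by parts over $s\in(\tilde s,\tilde s+L)$. There $K''=K$, and $\chi$ vanishes at both ends, so this term equals $\frac12\iint K\tilde f\chi^2=\frac12\iint Km\chi^2$. In the second term use $|K'|\le K$ and $|\partial_s(\chi^2)|\le2\chi$, which bound it by $2\iint Km\tau\chi$. Adding up,
\[
I_1+I_2\le-\frac12\iint Km\,(\chi-2\tau)^2\le0\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:deficit}
We have $\cD_{Y_\infty}\le e^{8\norm{X_0}_\infty^2}\,\cD_{X_0}$.
\end{proposition}

\begin{proof}
For $t\ge0$, Lemma \ref{lem:weight} gives $\cL(Y(t))\le M(t)\le M(0)\le e^{\norm{X_0}_\infty^2}L_0$. By Lemma \ref{lem:deficit}, $\cD_{Y(t)}\le e^{8\norm{X_0}_\infty^2}\cD_{X_0}$. Let $t\to\infty$, noting that the deficit is continuous on $H^1$.
\end{proof}

\begin{remark}
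The constant must grow exponentially in $\norm{X_0}_\infty^2$. A circle of radius $r$ about the origin shrinks with $\dot r=(\kappa_1-1)r=-r/(1+r^2)$, so $e^tre^{r^2/2}$ is constant. If the circle is traversed clockwise, then $\cD_X=2L^2$, and so $\cD_{Y_\infty}=e^{r(0)^2}\cD_{X_0}$.
\end{remark}

\subsection{The chord-arc ratio and embeddedness}

\begin{proposition}\label{prop:emb}
If $\theta(X_0)>e^\Lambda-1$, then for all $t\in[0,\infty]$, with $Y(\infty):=Y_\infty$,
\[
\theta(Y(t))\ge e^{-\Lambda}\big(\theta(X_0)+1-e^\Lambda\big)>0\,.
\]
The hypothesis holds whenever $X_0$ satisfies \eqref{eq:emb}.
\end{proposition}

\begin{proof}
Given $u_1,u_2$, integrate \eqref{eq:key} over an arc joining them whose length under $X_0$ is $\cS:=\cS_{X_0}(u_1,u_2)$. This gives $\cS_{Y(t)}(u_1,u_2)\le e^\Lambda\cS$ and
\[
|Y(t,u_1)-Y(t,u_2)|\ge|X_0(u_1)-X_0(u_2)|-(e^\Lambda-1)\cS\ge\big(\theta(X_0)+1-e^\Lambda\big)\cS\,,
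\]
which proves the first claim.

If $X_0$ satisfies \eqref{eq:emb}, then $a<1$ because $\theta\le1$, and so $L_0<2$. Since $\eta(L)/L^2$ is increasing and $\eta(2)=\sinh1-1<1$, we get $\Lambda\le L_0^2/8\le a$. Hence $e^\Lambda-1\le ae^a<\theta(X_0)$.
\end{proof}

The ratio $\theta$ is unchanged by translations and dilations, so $\theta(X(t))=\theta(Y(t))$. By \eqref{eq:key}, the maps $X(t)$ and $Y_\infty$ are constant on exactly the same intervals as $X_0$. In particular, in Proposition \ref{prop:emb} they are injective whenever $X_0$ is injective or immersed. If \eqref{eq:emb} holds at a time $t_0$, we apply the proposition to the flow $X(t_0+\cdot)$, whose limiting profile is $e^{-t_0}Y_\infty$.

Theorem \ref{thm:flow} now follows from Proposition \ref{prop:eternal}, Theorem \ref{thm:conv} and Proposition \ref{prop:Ck}. Theorem \ref{thm:main} follows from Theorem \ref{thm:conv} and Propositions \ref{prop:curv}, \ref{prop:deficit} and \ref{prop:emb}.

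\end{document}
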